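\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ff}[2]{{#1}^{\underline{#2}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On stability preservers of bounded total degree]{On stability preservers of bounded total degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
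We characterize the linear operators with $T(1)\neq0$ that preserve stability of multivariate polynomials of bounded total degree. We deduce the exact ranges of real parameters for which powers of stable differential operators, and convolutions of deterministic squared Bessel particle systems, keep the zeros real.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to decide which linear operators
\begin{equation}\label{eq:T}
T:\C_p[z_1,\ldots,z_n]\longrightarrow\C[x_1,\ldots,x_m]
\end{equation}
preserve stability. Here $\C_p[z]$ is the space of polynomials of \textit{total degree} at most $p\geq1$, and a polynomial is \textit{stable} if it does not vanish when all its variables lie in $\HH=\{\zeta\in\C:\im\zeta>0\}$. A real polynomial of one variable is stable exactly when its zeros are real, so the question goes back to P\'olya and Schur \cite{PS}. Borcea and Br\"and\'en answered it for $n=1$ in \cite{BB1}. In \cite{BB2} they answered it in several variables for the space of all polynomials and for \textit{boxes}, i.e.\ the spaces $\{f:\deg_{z_i}f\leq\kappa_i\}$. A representation-theoretic treatment of boxes was given by Leake \cite{Leake}.

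For $n\geq2$ the space $\C_p[z]$ is not a box, and we have found no solution for it in the literature. It is, however, the natural space for the basic stable polynomials $\det(A_0+z_1A_1+\ldots+z_nA_n)$, where the $A_i$ are Hermitian $p\times p$ matrices and $A_1,\ldots,A_n\geq0$. Applying \cite{BB2} to a box containing $\C_p[z]$ gives sufficient conditions, which are not necessary. Applying it to the boxes contained in $\C_p[z]$ gives necessary conditions, but a generic determinant lies in none of these boxes. Our main result is that these necessary conditions are also sufficient, provided $T(1)\neq0$. Operators with $T(1)=0$ are not classified here, and for them the statement is false (Remark~\ref{rem:zero}).

Our applications are related to the work of Graczyk and Ma{\l}ecki \cite{GM} on squared Bessel particle systems. They replace $p$ particles with the singular drift
\begin{equation}\label{eq:drift}
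\alpha+\sum_{j\neq i}\frac{X_i+X_j}{X_i-X_j},\qquad i=1,\ldots,p,
\end{equation}
by their elementary symmetric polynomials $e_k$, which have the linear drift $(p-k+1)(\alpha-k+1)e_{k-1}$. For a non-integer $\alpha$, the existence of a non-negative solution then depends only on how $\alpha$ compares with the number of particles. In our main theorem, elementary symmetric polynomials enter through polarization. A polynomial of total degree $p$ becomes a multi-affine polynomial in $np$ variables in which each monomial involves at most $p$ of them, and we show that an operator needs to be tested on only $p$ variables at a time. The thresholds we obtain for real parameters therefore depend on $p$ and not on $n$.

The polarization step is the one used for boxes in \cite{BB2}, and the elimination of one variable at a time is in the spirit of Lieb and Sokal \cite{LS}. The new ingredient is the induction of Proposition~\ref{prop:sub}, which keeps track of the set of monomials allowed.

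One application concerns the convolution attached to \eqref{eq:drift}. For integer $\alpha\geq p$ it is the rectangular convolution of Gribinski and Marcus \cite{GrM}, which extends that of Marcus, Spielman and Srivastava \cite{MSS}; see also \cite{Cuenca}. Gribinski conjectured that it preserves non-negativity of the particles for all real $\alpha>p-1$, and this was recently proved in \cite{Note}. We show that the particles stay real down to $\alpha=p-2$, that this bound is sharp, and that the same holds for a hyperbolic deformation of \eqref{eq:drift}.

The results are stated in Section~\ref{sec:results}. Section~\ref{sec:poly} contains the polarization argument and the algebra of the convolution, and Section~\ref{sec:proofs} the proofs of the main theorems. In Section~\ref{sec:structure} we count the positive and negative particles of a convolution.

\section{Stability preservers and their parameters}\label{sec:results}

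We write $\N=\{0,1,\ldots\}$, $|\kappa|=\kappa_1+\ldots+\kappa_n$, $(z+w)^\kappa=\prod_i(z_i+w_i)^{\kappa_i}$ and $\ff{\alpha}{k}=\alpha(\alpha-1)\cdots(\alpha-k+1)$. A stable polynomial with real coefficients is called \textit{real stable}.

\begin{definition}
An operator \eqref{eq:T} \textbf{preserves stability} if $T(f)$ is stable or zero for every stable $f\in\C_p[z]$. Preservers of real stability are defined in the same way. The \textbf{symbols} of $T$ are the polynomials
\[
G_\kappa(x,w)=T\big[(z+w)^\kappa\big](x),\qquad \kappa\in\N^n,\quad|\kappa|=p,
\]
where $T$ acts on the variables $z$.
\end{definition}

\begin{theorem}\label{thm:main}
An operator \eqref{eq:T} with $T(1)\neq0$ preserves stability if and only if at least one of the following holds:
\begin{itemize}
\item[(a)] $T(f)=\Lambda(f)P$, where $\Lambda$ is a linear functional and $P$ is a stable polynomial;
\item[(b)] every symbol $G_\kappa$, $|\kappa|=p$, is stable in $(x,w)$.
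\end{itemize}
\end{theorem}

For real operators a second orientation appears, and it is common to all the symbols.

\begin{theorem}\label{thm:real}
An injective linear operator $T:\R_p[z]\to\R[x]$ preserves real stability if and only if either all the polynomials $G_\kappa(x,w)$ are stable, or all the polynomials $G_\kappa(x,-w)$ are stable.
\end{theorem}

\begin{remark}\label{rem:zero}
The assumption $T(1)\neq0$ cannot be dropped. Let $p=1$, $n=2$, $T(1)=0$, $T(z_1)=x^2$ and $T(z_2)=1$. Both symbols are stable, but $T(z_1+z_2)=x^2+1$ is not.
\end{remark}

We turn to operators depending on a real parameter. If $P(0)=1$, then $P^\gamma$ is a power series for every $\gamma\in\R$, so $P(-\partial)^\gamma$ acts on polynomials. The admissible exponents form a set of Gindikin type, like the admissible dimensions in \cite[Theorem 3]{GM}.

\begin{theorem}\label{thm:powers}
Let $p\geq2$, $n\geq1$ and $\gamma\in\R$. The operator $P(-\partial_1,\ldots,-\partial_n)^\gamma$ preserves stability on $\C_p[z_1,\ldots,z_n]$ for every real stable $P$ with $P(0)=1$ if and only if $\gamma\in\N$ or $\gamma\geq p-2$.
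\end{theorem}

From now on we assume that $\alpha\in\R\setminus\{0,1,\ldots,\lfloor p/2\rfloor-1\}$, and we define on $\C_p[s,t]$ the Bessel operator
\begin{equation}\label{eq:bessel}
\TT_\alpha=\sum_{k=0}^{\lfloor p/2\rfloor}\frac{(-1)^k}{k!\,\ff{\alpha}{k}}\,\partial_s^k\partial_t^k .
\end{equation}

\begin{theorem}\label{thm:bessel}
Let $p\geq4$. The operator $\TT_\alpha$ preserves stability on $\C_p[s,t]$ if and only if $\alpha\geq p-2$.
\end{theorem}

\begin{remark}
In Theorem~\ref{thm:main} one cannot replace the symbols by the images of $p$-th powers of affine forms. Let $p=4$ and $y=w+as+bt$ with $a,b\geq0$. Then
\[
\TT_\alpha y^4=y^4-\frac{12ab}{\alpha}\,y^2+\frac{12a^2b^2}{\alpha(\alpha-1)} .
\]
This has only real zeros in $y$ for $\alpha\geq3/2$, whereas $\TT_\alpha$ is not a preserver for $\alpha<2$.
\end{remark}

Finally, fix $c\geq0$ and consider the deterministic particle system
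\begin{equation}\label{eq:system}
\dot X_i=(\alpha-p+1)(1+2cX_i)+\sum_{j\neq i}\frac{2X_i(1+cX_i)}{X_i-X_j},\qquad i=1,\ldots,p .
\end{equation}
For $c=0$ the right-hand side is \eqref{eq:drift}. For $c=1$ and $X_i=\sinh^2\xi_i$ we get the drift of a radial Heckman--Opdam process of type $C_p$. For $f\in\R_p[x]$, let $\ex_f$ be the linear functional on $\R_p[u]$ determined by $\ex_f(x+u)^p=f(x)$. If $f(x)=\prod_i(x+U_i)$, we call $U_1,\ldots,U_p$ the \textit{particles} of $f$, and then $\ex_fu^k=e_k(U)/\binom pk$.

\begin{definition}
For $f,g\in\R_p[x]$ put
\begin{equation}\label{eq:H}
H(x,s,t)=\ex_f\ex_g\big(x+su(1+cv)+tv(1+cu)\big)^p,
\end{equation}
where $\ex_f$ acts on $u$ and $\ex_g$ acts on $v$. The \textbf{convolution} of $f$ and $g$ is the polynomial $(f\boxplus g)(x)=(\TT_\alpha H)(x,1,1)$.
\end{definition}

By Proposition~\ref{prop:conv} below, $\boxplus$ has the unit $x^p$ and commutes with the flow \eqref{eq:system}. For $c=0$ it is the rectangular convolution.

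\begin{theorem}\label{thm:conv}
Let $p\geq4$, $c\geq0$ and $\alpha>1$. Let $f$ and $g$ range over the monic polynomials of degree $p$ with non-negative particles.
\begin{itemize}
\item[(a)] The particles of $f\boxplus g$ are always real if and only if $\alpha\geq p-2$.
\item[(b)] They are always non-negative if and only if $\alpha\geq p-1$.
\end{itemize}
\end{theorem}

\section{Symmetric polynomials and polarization}\label{sec:poly}

Put $\HH_\varepsilon=\{\zeta:\im\zeta>-\varepsilon\}$. We use two classical theorems; see \cite{BB2,RS}.

By \textit{Hurwitz's theorem}, a locally uniform limit of polynomials without zeros in $\HH_\varepsilon^N$, $\varepsilon\geq0$, has no zeros there or vanishes identically. Consequently, if a polynomial has no zeros in $\HH_\varepsilon^N$, then its leading coefficient in any one variable has no zeros in $\HH_\varepsilon^{N-1}$. Also, setting a variable of a stable polynomial equal to a real number gives a stable polynomial or zero.

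The \textit{Grace--Walsh--Szeg\H{o} theorem} says that if $F$ is symmetric and multi-affine, and $z_1,\ldots,z_N$ lie in a half-plane, then $F(z_1,\ldots,z_N)=F(\zeta,\ldots,\zeta)$ for some $\zeta$ in that half-plane.

We begin with multi-affine polynomials. A \textit{complex} is a non-empty family $\Delta$ of subsets of $\{1,\ldots,N\}$ closed under taking subsets. Let $V(\Delta)$ be the span of the monomials $z^S=\prod_{i\in S}z_i$, $S\in\Delta$.

\begin{proposition}\label{prop:sub}
Let $\Lambda$ be a linear functional on $V(\Delta)$ such that
\begin{equation}\label{eq:local}
\Lambda\Big(\prod_{i\in S}(z_i+w_i)\Big)\neq0\qquad\text{for all }S\in\Delta\text{ and all }w_i\in\HH .
\end{equation}
If $\varepsilon>0$ and $F\in V(\Delta)$ has no zeros in $\HH_\varepsilon^N$, then $\Lambda(F)\neq0$.
\end{proposition}

\begin{proof}
We use induction on $N$, for all complexes and functionals at once. For $N=0$ the claim is \eqref{eq:local} with $S=\emptyset$. Let $N\geq1$ and put
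\[
\Delta_0=\{S\in\Delta:N\notin S\},\qquad \Delta_1=\{S\in\Delta_0:S\cup\{N\}\in\Delta\}.
\]
Write $F=F_0+z_NF_1$ with $F_0\in V(\Delta_0)$ and $F_1\in V(\Delta_1)$. If $F_1=0$, we apply the induction hypothesis to $\Delta_0$.

Otherwise $\Delta_1$ is a complex, and $F_1$ has no zeros in $\HH_\varepsilon^{N-1}$ because it is a leading coefficient of $F$. Condition \eqref{eq:local} holds on $\Delta_1$ for $\Lambda$, and also for the functional $Q\mapsto\Lambda((z_N+w)Q)$ whenever $w\in\HH$. By the induction hypothesis,
\[
\Lambda(F_1)\neq0\qquad\text{and}\qquad\Lambda(z_NF_1)+w\Lambda(F_1)\neq0\quad\text{for all }w\in\HH .
\]
Hence $\zeta=\Lambda(z_NF_1)/\Lambda(F_1)$ satisfies $\im\zeta\geq0$, and
\[
\Lambda(F)=\Lambda(F_0+\zeta F_1).
\]
The polynomial $F_0+\zeta F_1=F(z_1,\ldots,z_{N-1},\zeta)$ has no zeros in $\HH_\varepsilon^{N-1}$. It belongs to $V(\Delta_0)$, since $\Delta_1\subset\Delta_0$. The induction hypothesis for $\Delta_0$ now gives $\Lambda(F)\neq0$.
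\end{proof}

Elementary symmetric polynomials carry this result over to higher degrees. A non-empty finite set $\LL\subset\N^n$ is a \textit{lower set} if $\kappa\in\LL$ and $0\leq\lambda\leq\kappa$ coordinatewise imply $\lambda\in\LL$. Let $V(\LL)$ be the span of $z^\kappa$, $\kappa\in\LL$. Both boxes and $\C_p[z]$ are of this form.

\begin{theorem}\label{thm:lower}
Let $\LL$ be a lower set and let $T:V(\LL)\to\C[x_1,\ldots,x_m]$ be linear, with $T(1)\neq0$. If $T[(z+w)^\kappa](x)$ is stable in $(x,w)$ for every maximal element $\kappa$ of $\LL$, then $T$ preserves stability on $V(\LL)$.
\end{theorem}

\begin{proof}
The polynomial $T(1)$ is obtained from $T[(z+w)^\kappa]$ by taking leading coefficients in $w_1,\ldots,w_n$, so it is stable. Fix $x\in\HH^m$ and put $\Lambda(f)=T(f)(x)$. Then $\Lambda(1)\neq0$.

Choose $q\geq1$ with $\LL\subset\{0,\ldots,q\}^n$ and introduce variables $z_{ij}$, $i\leq n$, $j\leq q$. For a set $S$ of pairs $(i,j)$, let $\kappa(S)_i$ be the number of its pairs with first entry $i$. Then $\Delta=\{S:\kappa(S)\in\LL\}$ is a complex. We define a functional on $V(\Delta)$ by $\tilde\Lambda(z^S)=\Lambda(z^{\kappa(S)})$ and check \eqref{eq:local} for it. Let
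\[
M_S(w)=\tilde\Lambda\Big(\prod_{(i,j)\in S}(z_{ij}+w_{ij})\Big).
\]
This polynomial is multi-affine, and for each $i$ it is symmetric in the variables $w_{ij}$ that it contains. For $w_{ij}=w_i$ it equals $\Lambda((z+w)^{\kappa(S)})$. If $\kappa(S)$ is maximal, the Grace--Walsh--Szeg\H{o} theorem, applied to one group of variables at a time, shows that $M_S$ is stable. Any other $S\in\Delta$ is contained in some $S'$ with $\kappa(S')$ maximal. The top coefficient of $M_{S'}$ is $\Lambda(1)\neq0$, so $M_S$ is an iterated leading coefficient of $M_{S'}$ and is stable too.

Let $f\in V(\LL)$ be stable and let $f_\varepsilon$ be obtained by adding $\varepsilon\sqrt{-1}$ to each variable, where $\varepsilon>0$. Then $f_\varepsilon\in V(\LL)$ has no zeros in $\HH_\varepsilon^n$. Replace in $f_\varepsilon$ each power $z_i^k$ by $e_k(z_{i1},\ldots,z_{iq})/\binom qk$. The result is a polynomial $F\in V(\Delta)$ with $\tilde\Lambda(F)=\Lambda(f_\varepsilon)$. By the Grace--Walsh--Szeg\H{o} theorem, $F$ has no zeros in $\HH_\varepsilon^{nq}$. Proposition~\ref{prop:sub} gives $T(f_\varepsilon)(x)\neq0$. As $x$ was arbitrary, $T(f_\varepsilon)$ is stable, and we let $\varepsilon\to0$.
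\end{proof}

Next we express the system \eqref{eq:system} and the convolution through $e_1,\ldots,e_p$. Put
\[
\JJ=x(1-cx)\partial_x^2+(\alpha-p+1)(1-2cx)\partial_x+cp(2\alpha-p+1).
\]
For $i,j\geq0$ with $i+j\leq p$, define
\begin{equation}\label{eq:m}
m(i,j)=m(j,i)=\frac{\ff{(\alpha-i)}{j}}{\ff{\alpha}{j}}\qquad(j\leq i).
\end{equation}

\begin{proposition}\label{prop:conv}
\begin{itemize}
\item[(i)] Distinct particles $X_1,\ldots,X_p$ solve \eqref{eq:system} if and only if $f=\prod_i(x+X_i)$ solves $\dot f=\JJ f$, that is,
\[
\dot e_k=(p-k+1)(\alpha-k+1)e_{k-1}+ck(2\alpha-k+1)e_k,\qquad k=1,\ldots,p .
\]
\item[(ii)] We have $f\boxplus x^p=f$ and $(\JJ f)\boxplus g=\JJ(f\boxplus g)$.
\item[(iii)] The coefficient of $x^{p-k}$ in $f\boxplus g$ equals
\begin{equation}\label{eq:coef}
\sum_{i+j=k}m(i,j)\,h_{ij},\qquad h_{ij}=\frac{\ff{p}{i+j}}{i!\,j!}\,\ex_f\big[u^i(1+cu)^j\big]\,\ex_g\big[v^j(1+cv)^i\big].
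\end{equation}
\end{itemize}
\end{proposition}

For $c=0$, part (i) is the drift formula of \cite[Theorem 4]{GM}. In the same case, part (iii) is the formula of \cite{GrM}, with the rectangularity parameter $\alpha-p$ and the zeros reflected in the origin.

\begin{proof}
A direct computation gives $\JJ x^{p-k}=(p-k)(\alpha-k)x^{p-k-1}+ck(2\alpha-k+1)x^{p-k}$. Thus, for monic $f$, both $\dot f$ and $\JJ f$ have degree less than $p$. At $x=-X_i$ we have $\dot f=\dot X_if'$ and $f''/f'=\sum_{j\neq i}2/(X_j-X_i)$. Comparing the two polynomials at these $p$ points proves (i).

For (iii), note that $H=\sum h_{ij}s^it^jx^{p-i-j}$. By the Chu--Vandermonde identity, the value of $\TT_\alpha(s^it^j)$ at $s=t=1$ is ${}_2F_1(-i,-j;-\alpha;1)=m(i,j)$.

To prove (ii), define for $\phi\in\R_p[u]$
\[
\tau\phi(u,v)=\sum_{k=0}^{\lfloor p/2\rfloor}\frac{(-1)^k\rho^k}{k!\,\ff{\alpha}{k}}\,\phi^{(2k)}(u+v+2cuv),\qquad\rho=uv(1+cu)(1+cv).
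\]
Then $(f\boxplus g)(x)=\ex_f\ex_g\,\tau[(x+\cdot)^p]$. For $g=x^p$ the functional $\ex_g$ is evaluation at $v=0$, so $f\boxplus x^p=f$.

Let $J=u(1+cu)\partial_u^2-\alpha(1+2cu)\partial_u$. We claim that $J\tau\phi=\tau J\phi$. Assume first that $c>0$ and $\nu=-\alpha>1/2$. By Taylor's formula, $\tau\phi$ is the mean of $\phi(u+v+2cuv+2\sqrt\rho\cos\vartheta)$ with respect to the weight $\sin^{2\nu-2}\vartheta$ on $(0,\pi)$. Gegenbauer's product formula \cite[18.17.5]{DLMF} states that $\tau\phi=\phi(u)\phi(v)/\phi(0)$ for $\phi(u)=C_k^{(\nu-1/2)}(1+2cu)$. These polynomials form a basis of eigenfunctions of $J$, which proves the claim in this case. The general case follows because both sides are rational in $\alpha$ and polynomial in $c$.

Substituting $u=(x+u)-x$ in the coefficients of $J$, we find $J(x+u)^p=-\JJ(x+u)^p$, where $J$ acts on $u$ and $\JJ$ on $x$. Therefore $\ex_{\JJ f}=-\ex_f\circ J$, and
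\[
(\JJ f)\boxplus g=-\ex_f\ex_g\,\tau\big[J(x+\cdot)^p\big]=\JJ(f\boxplus g).\qedhere
\]
\end{proof}

\section{Proofs of Theorems 1--5}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition (a) is clearly sufficient. Condition (b) is sufficient by Theorem~\ref{thm:lower} with $\LL=\{\kappa:|\kappa|\leq p\}$.

Suppose that $T$ preserves stability and that (b) fails. We prove (a). The polynomial $T(1)$ is stable. For $x\in\HH^m$, $w\in\C^p$ and $a=(a_1,\ldots,a_p)\in(\C^n)^p$, put
\[
B_x(w,a)=T\Big[\prod_{j=1}^p(w_j+a_j\cdot z)\Big](x).
\]
This polynomial is multi-affine in $w$ and symmetric in the pairs $(w_j,a_j)$. Its coefficient of $w_1\cdots w_p$ is $T(1)(x)\neq0$. If $w\in\HH^p$ and $a$ has non-negative entries, the product in brackets is stable. In that case $B_x(w,a)$ vanishes either for all $x\in\HH^m$ or for none.

Fix $x^0\in\HH^m$ and let $B=B_{x^0}$. Since (b) fails, $B(\cdot,a)$ has a zero in $\HH^p$ for some $a$ with non-negative entries. By Hurwitz's theorem the same is true for some $a$ with positive entries. A non-zero multi-affine polynomial is square-free, so the points where its gradient does not vanish are dense in its zero set. By symmetry we may thus assume that $B=0$ and $\partial_{w_1}B\neq0$ at some point of $\HH^p\times(0,\infty)^{np}$.

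Write $B_x=B_x'w_1+B_x''$ and $B=B'w_1+B''$. Let $(w_2,\ldots,w_p,a)$ range over a small neighbourhood of the chosen point in $\HH^{p-1}\times(0,\infty)^{np}$. Then $w_1=-B''/B'$ lies in $\HH$ and gives a zero of $B$, hence a zero of $B_x$. So $B_x'B''=B_x''B'$ on this neighbourhood, and therefore identically. This means that the rational function $B_x/B$ does not depend on $w_1$. By symmetry it depends on none of the $w_j$. Comparing the coefficients of $w_1\cdots w_p$, we get
\[
B_x=\frac{T(1)(x)}{T(1)(x^0)}\,B .
\]
Products of $p$ affine forms span $\C_p[z]$. Hence (a) holds with $P=T(1)$ and $\Lambda(f)=T(f)(x^0)/T(1)(x^0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
We extend $T$ to $\C_p[z]$ by linearity. If all $G_\kappa(x,w)$ are stable, we apply Theorem~\ref{thm:main}. If all $G_\kappa(x,-w)$ are stable, we apply it to $f\mapsto T[f(-z)]$, whose symbols are $(-1)^pG_\kappa(x,-w)$. This suffices because $f(z)\mapsto f(-z)$ is a bijection of the set of real stable polynomials.

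Conversely, let $T$ preserve real stability. Consider $f=\prod_{j=1}^p(w_j+a_j\cdot z)$ with $w_j\in\HH$ and $a_j\in[0,\infty)^n\setminus\{0\}$. Write $f=g+ih$ and $\bar f=g-ih$, where $g,h$ are real polynomials. Comparing the factors one by one, we see that $|f|>|\bar f|$ on $\HH^n$. So every non-trivial real combination of $g$ and $h$ is stable. As $T$ is injective, the image of such a combination is stable as well. Consequently $T(h)(x)\neq0$ and
\[
\im\frac{T(g)(x)}{T(h)(x)}\neq0,\qquad x\in\HH^m .
\]
The set of parameters $(x,w,a)$ is connected, so this imaginary part has constant sign. If it is positive, all $T(f)$ are stable, and so are all $G_\kappa(x,w)$. If it is negative, all $T(\bar f)$ are stable, and so are all $G_\kappa(x,-w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:powers}]
For necessity take $P=1+z_1$. The polynomial
\[
(1-\partial_1)^\gamma z_1^p=\sum_{j=0}^p\binom pj(-1)^j\,\ff{\gamma}{j}\,z_1^{p-j}
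\]
must have real zeros. Newton's inequality for its last three coefficients reads $(\ff{\gamma}{p-2})^2(\gamma-p+2)\geq0$. Hence $\gamma\in\N$ or $\gamma\geq p-2$.

For sufficiency, fix $\kappa$ with $|\kappa|=p$, and let $i_1,\ldots,i_p$ be a list containing each index $i$ exactly $\kappa_i$ times. Put
\[
M(y_1,\ldots,y_p)=\Big[\prod_{j=1}^p(y_j-\partial_{i_j})\,P(z)^\gamma\Big]_{z=0}.
\]
The symbol $G_\kappa(x,w)$ is obtained from $M$ by the substitution $y_j=x_{i_j}+w_{i_j}$. By Theorem~\ref{thm:main} it is enough to show that $M$ is stable. Write $D_{ab}R=\partial_aR\,\partial_bR-R\,\partial_a\partial_bR$. By \cite[Theorem 5.6]{Br}, a non-zero real multi-affine polynomial $M$ is stable if and only if $D_{jk}M\geq0$ on $\R^p$ for all $j\neq k$. After relabelling, it suffices to consider $D_{12}M$.

If $R$ is real stable, then $\im(\partial_aR/R)\leq0$ on $\HH^n$. It follows that $\partial_aR/R$ is non-increasing in each real variable away from its poles. Thus $D_{ab}R\geq0$ on $\R^n$ for all $a,b$, including $a=b$.

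Now let $Q$ be real stable and $\delta\geq0$. Then $(y-\partial_a)(P^\delta Q)=P^{\delta-1}\tilde Q$, where
\[
\tilde Q=PQ\Big(y-\delta\frac{\partial_aP}{P}-\frac{\partial_aQ}{Q}\Big).
\]
This polynomial is stable in $(y,z)$, so for real $y$ it is real stable in $z$ or zero. Fix real $y_3,\ldots,y_p$ and put $F=\prod_{j\geq3}(y_j-\partial_{i_j})P^\gamma$. If $\gamma\geq p-2$, we apply the last observation $p-2$ times. We get $F=P^\delta Q$ with $\delta=\gamma-p+2\geq0$ and $Q$ real stable or zero. If $\gamma\in\N$, we get the same with $\delta=0$, by starting from the stable polynomial $Q=P^\gamma$. With $a=i_1$ and $b=i_2$, and since $P(0)=1$, we obtain
\[
D_{12}M=(D_{ab}F)(0)=\delta\,Q(0)^2(D_{ab}P)(0)+(D_{ab}Q)(0)\geq0 .\qedhere
\]
\end{proof}

The next lemma is the sufficiency part of Theorem~\ref{thm:bessel}, in a form that also covers small degrees.

\begin{lemma}\label{lem:bessel}
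If $1\leq r\leq p$, $\alpha>0$ and $\alpha\geq r-2$, then $\TT_\alpha$ maps the stable polynomials in $\C_r[s,t]$ to stable polynomials.
\end{lemma}

\begin{proof}
The operator $\TT_\alpha$ is injective, commutes with translations and fixes constants. By Theorem~\ref{thm:main} and symmetry, it suffices to show that $\TT_\alpha(s^kt^l)$ is stable for $k+l=r$ and $1\leq k\leq l$. We have
\begin{equation}\label{eq:Q}
\TT_\alpha(s^kt^l)=t^{l-k}Q_{k,l}(st),\qquad Q_{k,l}(y)=\sum_{j=0}^k(-1)^j\frac{\ff kj\,\ff lj}{j!\,\ff{\alpha}{j}}\,y^{k-j}.
\end{equation}
The products of two points of $\HH$ fill exactly $\C\setminus[0,\infty)$. So \eqref{eq:Q} is stable if and only if all zeros of $Q_{k,l}$ lie in $[0,\infty)$.

For $k=1$ the only zero is $l/\alpha>0$. Let $k\geq2$. Then $\alpha\geq k$, so the coefficients of $Q_{k,l}$ alternate in sign, and it remains to show that the zeros are real. By continuity we may assume $b=\alpha-k-l>-2$. The polynomial $Q_{k,l}$ is a multiple of the Jacobi polynomial $P_k^{(l-k,b)}(1-2y)$, and Rodrigues' formula reads
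\[
y^{l-k}(1-y)^bQ_{k,l}(y)=\frac{(-1)^k}{\ff{\alpha}{k}}\frac{d^k}{dy^k}\big[y^l(1-y)^{k+b}\big].
\]
Multiply this by $(1-y)\pi(y)$, where $\deg\pi\leq k-2$, and integrate by parts $k$ times over $(0,1)$. The boundary terms are $O(y)$ at $0$ and $O((1-y)^{b+2})$ at $1$, so they vanish. Hence $Q_{k,l}$ is orthogonal to all such $\pi$ with respect to the integrable weight $y^{l-k}(1-y)^{b+1}$. It therefore has at least $k-1$ zeros in $(0,1)$, and its last zero is real as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bessel}]
Sufficiency is Lemma~\ref{lem:bessel}. For necessity, apply $\TT_\alpha$ to $s^2t^l$ with $l=p-2\geq2$. By \eqref{eq:Q}, both zeros of
\[
Q_{2,l}(y)=y^2-\frac{2l}{\alpha}\,y+\frac{l(l-1)}{\alpha(\alpha-1)}
\]
must be non-negative. The signs of the coefficients force $\alpha>1$. The discriminant is then non-negative only if $l(\alpha-1)\geq\alpha(l-1)$, that is, $\alpha\geq l$.
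\end{proof}

\begin{lemma}\label{lem:H}
If the particles of $f$ and $g$ are non-negative, then the polynomial $H$ in \eqref{eq:H} is stable.
\end{lemma}

\begin{proof}
Let $U$ and $V$ be the particles of $f$ and $g$. We use the theorems of Walsh and Szeg\H{o} on additive and multiplicative convolution; see \cite{MSS}. Walsh's theorem says that $\ex_f\ex_g(x+u+v)^p$ has real zeros if $U$ and $V$ are real. Szeg\H{o}'s theorem says that $\ex_f\ex_g(x+uv)^p$ has real zeros if, in addition, one of $U$, $V$ is non-negative. An affine substitution in $u$ or $v$ amounts to the same affine change of the particles.

Fix real $s,t$ and put $\lambda=c(s+t)$. If $\lambda=0$, then $H=\ex_f\ex_g(x+su+tv)^p$ has real zeros in $x$ by Walsh's theorem. If $\lambda\neq0$, then
\[
su(1+cv)+tv(1+cu)=\lambda\Big(u+\frac t\lambda\Big)\Big(v+\frac s\lambda\Big)-\frac{st}{\lambda}.
\]
Since $s/\lambda+t/\lambda=1/c>0$, at least one of the families $U_i+t/\lambda$ and $V_i+s/\lambda$ is non-negative. So $H$ has real zeros in $x$ by Szeg\H{o}'s theorem.

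Thus the form $H$ is hyperbolic with respect to $(1,0,0)$. It is monic in $x$ and has non-negative coefficients, so it is positive on the convex set $\{x>0,\ s,t\geq0\}$. By G\aa rding's theorem \cite{Ga}, a hyperbolic form is hyperbolic with respect to every point of the component of $\{H\neq0\}$ containing the given direction. Hence $H$ is hyperbolic with respect to every vector with positive entries, which means that it is stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
(a) Let $\alpha\geq p-2$. For $x\in\HH$, the polynomial $H(x,\cdot,\cdot)\in\C_p[s,t]$ is stable by Lemma~\ref{lem:H}. By Lemma~\ref{lem:bessel}, $\TT_\alpha H$ is stable in $(x,s,t)$. Setting $s=t=1$, we see that the real monic polynomial $f\boxplus g$ is stable, so its particles are real.

Now let $1<\alpha<p-2$, and suppose that the particles of $f\boxplus g$ are always real. Multiplying all particles by $\varepsilon>0$ has the same effect as replacing $c$ by $\varepsilon c$. Letting $\varepsilon\to0$, we may therefore assume $c=0$. Put $l=\lfloor\alpha\rfloor+1$, so that $2\leq l\leq p-2$, and take
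\[
f=x^{p-l}(x+1)^l,\qquad g=x^{p-2}(x+y)^2 .
\]
By \eqref{eq:coef}, as $y\to\infty$ the polynomial $y^{-2}(f\boxplus g)$ tends to a non-zero multiple of
\[
x^{p-l-2}\sum_{i=0}^l\binom li\gamma_i\,x^{l-i},\qquad\gamma_i=(p-i)(p-i-1)(\alpha-i)(\alpha-i-1).
\]
This limit must have real zeros. If $\alpha$ is an integer, then $l\geq3$ and $\gamma_{l-1}=\gamma_{l-2}=0$, while $\gamma_l\gamma_{l-3}\neq0$. This is impossible by Descartes' rule of signs. If $\alpha$ is not an integer, put $\mu=p-l\geq2$ and $\eta=(l-\alpha)(\alpha-l+1)\in(0,1/4]$. Then $\gamma_l\gamma_{l-2}>0$ and
\[
\frac{\gamma_{l-1}^2}{\gamma_l\gamma_{l-2}}=\frac{\mu(\mu+1)}{(\mu-1)(\mu+2)}\cdot\frac{\eta}{\eta+2}\leq\frac32\cdot\frac19<1,
\]
which contradicts Newton's inequality.

(b) For $\alpha\geq p-1$ all terms in \eqref{eq:coef} are non-negative. So $f\boxplus g$ has no positive zeros, and by (a) its particles are non-negative. For $1<\alpha<p-1$ take $f=x(x+1)^{p-1}$ and $g=x^{p-1}(x+1)$. By \eqref{eq:coef}, the product of the particles of $f\boxplus g$ is $h_{p-1,1}(\alpha-p+1)/\alpha<0$.
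\end{proof}

\section{The structure of the convolution}\label{sec:structure}

Graczyk and Ma{\l}ecki \cite[Theorem 5]{GM} determined how many squared Bessel particles enter the negative half-line when $\alpha<p-1$. We ask the same question for the convolution. The answer depends on the number $\rk(f)$ of non-zero particles of each factor.

\begin{theorem}\label{thm:structure}
Let $c\geq0$ and $\alpha>0$. Let $f$ and $g$ have non-negative particles, with $k=\rk(f)\geq1$ and $l=\rk(g)\geq1$, and put $r=\min(p,k+l)$. If $\alpha\geq r-2$, then the particles of $f\boxplus g$ are real, and at least $p-r$ of them are zero. Moreover,
\begin{itemize}
\item[(a)] if $\alpha>r-1$, then exactly $r$ particles are positive;
\item[(b)] if $r-2<\alpha<r-1$, then at least $r-1$ particles are positive, and if also $k+l\leq p$, then exactly one particle is negative.
\end{itemize}
\end{theorem}

\begin{proof}
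For $i+j\leq p$, the number $h_{ij}$ in \eqref{eq:coef} is positive if $i\leq k$ and $j\leq l$, and it is zero otherwise. Hence $H$ has total degree $r$ in $(s,t)$. By Lemmas~\ref{lem:bessel} and~\ref{lem:H}, the particles are real, exactly as in the proof of Theorem~\ref{thm:conv}. Furthermore,
\[
(f\boxplus g)(x)=x^{p-r}\sum_{q=0}^re_q\,x^{r-q},\qquad e_q=\sum_{i+j=q}m(i,j)h_{ij}.
\]
By \eqref{eq:m}, $m(i,j)>0$ whenever $\alpha>i+j-1$. In case (a) all of $e_0,\ldots,e_r$ are therefore positive, and the sum has $r$ negative zeros.

In case (b) the coefficients $e_0,\ldots,e_{r-1}$ are positive. The sum is then increasing on $[0,\infty)$ and has at most one zero there, counted with multiplicity. So at least $r-1$ particles are positive. If $k+l\leq p$, then $e_r=m(k,l)h_{kl}$. The only negative factor in \eqref{eq:m} is $\alpha-r+1$, so $e_r<0$ and the remaining particle is negative.
\end{proof}

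\end{document}
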